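\documentclass[a4paper,12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}
\newcommand{\cH}{\mathcal H}
\newcommand{\Eb}{\mathcal E_{\beta}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A Short Proof of Kempton's Theorems on $\beta$-expansions and Slices through Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempton proved that typical sets of $\beta$-expansions have positive Hausdorff measure exactly when the Bernoulli convolution has a bounded density, and that Hausdorff measure then disintegrates the Bernoulli measure. We give a short proof which uses only scaling, compactness and Lebesgue's differentiation theorem, and which gives the value of the Hausdorff measure. The same argument proves his theorem on slices through self similar sets, and shows that its slice coding hypothesis can be dropped.
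\end{abstract}

\section{Introduction}
Fix $\beta\in(1,2)$ and define $\pi_\beta:\{0,1\}^{\mathbb N}\to\R$ by
\[
\pi_\beta(\underline a):=\sum_{i=1}^\infty a_i\beta^{-i}.
\]
The points of the fibre $\Eb(x):=\pi_\beta^{-1}(x)$ are called the $\beta$-expansions of $x$. The image under $\pi_\beta$ of the fair coin tossing measure $m$ is the Bernoulli convolution $\nu_\beta$.

Put $t=\log(2/\beta)/\log 2$. Kempton \cite[Theorem 4.1]{Kempton} showed that $\cH^t(\Eb(x))$ is positive for Lebesgue almost every $x\in[0,\frac1{\beta-1}]$ if and only if $\nu_\beta$ has a bounded density $h_\beta$. In that case he also identified normalised Hausdorff measure on $\Eb(x)$ with the conditional measure of $m$. Our aim is to give a simpler proof of this result. It appears as Theorem \ref{BetaThm}, together with the almost everywhere formula
\[
\cH^t(\Eb(x))=\frac{h_\beta(x)}{\|h_\beta\|_\infty},
\]
which is not stated in \cite{Kempton} but can be extracted from the estimates there.

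\begin{example}
Let $\beta=\sqrt2$. Separating even and odd digits shows that $\nu_\beta$ is the convolution of the uniform distributions on $[0,1]$ and $[0,\sqrt2]$. Hence $\cH^{1/2}(\Eb(x))=\min\{x,\,1,\,1+\sqrt2-x\}$ for almost every $x\in[0,1+\sqrt2]$.
\end{example}

The proof in \cite{Kempton} starts from the density. It finds the conditional measures by building a planar dynamical system, bounds Hausdorff measure using a counting estimate from \cite{Counting}, appeals to uniqueness of integrable solutions of a functional equation, and treats unbounded densities by an ergodic recurrence argument. We need none of these steps, because we start from the fibres. Integrating Hausdorff measure over the fibres gives a multiple $cm$ of $m$, by scaling. Scaling also shows that almost every fibre has Hausdorff measure equal to its Hausdorff content, which is at most $1$. So if $c>0$ then $\nu_\beta$ has a density bounded by $1/c$, and the disintegration is already in hand. Conversely, an open cover of one fibre covers all nearby fibres, and this forces $c>0$ when the density is bounded.

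Kempton's main theorem for fractals \cite[Theorems 6.1 and 6.2]{Kempton} is the corresponding statement for hyperplane slices of a self similar set without rotations. It assumes the open set condition and a further slice coding condition. In Theorem \ref{FractalThm} we prove it under the open set condition alone.

Two later papers are close to this one. Rapaport \cite{Rapaport} allows rotations and any codimension under the strong separation condition, using ergodicity and density theorems for the conditional measures. B\'ar\'any \cite{Barany}, building on work with K\"aenm\"aki and Yu \cite{BKY}, studies dominated planar self affine sets. Using the Ruelle--Perron--Frobenius theorem, he shows that the Hausdorff measure and the content of slices have the same integral, and he bounds projected densities by comparing such integrals with the natural measure. Lemmas \ref{ContentLem} and \ref{CoareaLem} are self similar forms of these two ideas, for which no transfer operator theory is needed. The equality of measure and content for a whole self similar set goes back to Bandt and Graf \cite{BandtGraf}, see also \cite{FarkasFraser}. The bound in Lemma \ref{LowerLem} is Kempton's. We prove it directly, by thickening a fibre, and it is this proof which carries over to slices with no extra hypothesis.

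We close with some comments on the statements and a question.

\section{Preliminaries}
We write $\Sigma=\{0,1\}^{\mathbb N}$ and $I_\beta=[0,\frac1{\beta-1}]$. Two sequences in $\Sigma$ are at distance $2^{-n}$ if their longest common prefix has length $n$. For a word $w\in\{0,1\}^n$, $n\geq0$, the cylinder $[w]$ of sequences beginning with $w$ has diameter $2^{-n}$ and measure $m[w]=2^{-n}$. We put $T_i(x)=\beta x-i$ and $T_w=T_{w_n}\circ\cdots\circ T_{w_1}$. Then $T_w$ is affine with slope $\beta^n$ and
\begin{equation}\label{shift}
T_w(\pi_\beta(w\underline a))=\pi_\beta(\underline a).
\end{equation}
The conditional measures $m_x$ are the probability measures on the sets $\Eb(x)$ which satisfy $m(A)=\int m_x(A)\,d\nu_\beta(x)$ for all Borel $A\subset\Sigma$. They are unique up to a $\nu_\beta$-null set of $x$.

Lebesgue measure is denoted by $\lambda$ or $dx$. Unless another measure is named, `almost every' refers to $\lambda$, and `bounded' means essentially bounded.

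Let $|U|$ denote the diameter of a set $U$ in a metric space. For $t\geq0$ and $0<\delta\leq\infty$, let $\cH^t_\delta(A)$ be the infimum of $\sum_j|U_j|^t$ over countable covers of $A$ by non-empty sets with $|U_j|<\delta$, where $0^0=1$. Enlarging the $U_j$ slightly, we may take them to be open. As $\delta$ decreases to $0$, $\cH^t_\delta$ increases to Hausdorff measure $\cH^t$. At the other extreme is the Hausdorff content $\cH^t_\infty$, which satisfies
\[
\cH^t_\infty(A)\leq|A|^t,\qquad\text{and}\qquad \cH^t_\infty(A)=\cH^t_\delta(A)\ \text{ if }|A|<\delta.
\]
A similarity of ratio $r$ multiplies both $\cH^t$ and $\cH^t_\infty$ by $r^t$.

Suppose that $X$ is a compact metric space and $\pi:X\to\R$ is continuous. If $U$ is an open set containing $\pi^{-1}(x)$, then $\pi(X\setminus U)$ is compact and misses $x$. Therefore
\begin{equation}\label{tube}
\pi^{-1}(J)\subset U\quad\text{for every sufficiently short interval }J\ni x.
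\end{equation}
As in \cite{Rapaport,Barany}, this settles all questions of measurability. For compact $A\subset X$ it shows that $x\mapsto\cH^t_\delta(\pi^{-1}(x)\cap A)$ is upper semicontinuous, so $x\mapsto\cH^t(\pi^{-1}(x)\cap A)$ is Borel. Once almost every fibre is known to have finite measure, Dynkin's lemma shows that the latter function is Lebesgue measurable for every Borel $A$.

Mauldin and Simon \cite{MauldinSimon} proved that an absolutely continuous Bernoulli convolution is equivalent to $\lambda|_{I_\beta}$, see also \cite{PSS}. We include the standard density point argument for such statements. Its only role is to pass from a set of positive measure to a set of full measure.

\begin{lemma}\label{ZeroOne}
Let $F\subset\R$ be a compact set with $F=\bigcup_if_i(F)$, where the $f_i$ are finitely many contracting similarities. If a Borel set $P\subset F$ satisfies $\lambda(P)>0$ and $f_i(P)\subset P$ for all $i$, then $\lambda(F\setminus P)=0$.
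\end{lemma}
\begin{proof}
Each $x\in F$ lies in $f(F)$ for compositions $f$ of the $f_i$ with arbitrarily small ratio $r$. The closed interval with centre $x$ and radius $r|F|$ contains $f(P)\subset P$, so $P$ fills a proportion at least $\lambda(P)/(2|F|)$ of it. By the Lebesgue density theorem, this is impossible for almost every $x\notin P$.
\end{proof}

\section{The Hausdorff measure of sets of $\beta$-expansions}
Throughout this section $t=\log(2/\beta)/\log2$, so that $2^{-t}=\beta/2$.

\begin{theorem}\label{BetaThm}
If $\nu_\beta$ is absolutely continuous with bounded density $h_\beta$, then for almost every $x\in I_\beta$ we have
\[
\cH^t(\Eb(x))=\frac{h_\beta(x)}{\|h_\beta\|_\infty}>0,
\]
and the normalised restriction of $\cH^t$ to $\Eb(x)$ equals $m_x$. In all other cases $\cH^t(\Eb(x))=0$ for almost every $x$.
\end{theorem}

We define
\[
g(x):=\cH^t(\Eb(x)),\qquad G(x):=\cH^t_\infty(\Eb(x)),\qquad c:=\int G\,dx.
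\]
Since $G\leq1$ and $G$ vanishes outside $I_\beta$, the constant $c$ is finite. For $w\in\{0,1\}^n$, equation \eqref{shift} shows that $\Eb(x)\cap[w]$ is a copy of $\Eb(T_wx)$ scaled by $2^{-n}$. Its measure and content are thus $(\beta/2)^ng(T_wx)$ and $(\beta/2)^nG(T_wx)$. Substituting $y=T_wx$ gives
\begin{equation}\label{scale}
\int\cH^t(\Eb(x)\cap[w])\,dx=2^{-n}\!\int g\,dx,\qquad
\int\cH^t_\infty(\Eb(x)\cap[w])\,dx=2^{-n}c.
\end{equation}
The theorem rests on three lemmas, of which the first two hold for every $\beta\in(1,2)$.

\begin{lemma}\label{ContentLem}
We have $g=G$ almost everywhere. In particular $g\leq1$ almost everywhere and $\int g\,dx=c$.
\end{lemma}
\begin{proof}
Given $\delta>0$, choose $n$ with $2^{-n}<\delta$. Then $\cH^t_\delta$ and $\cH^t_\infty$ agree on subsets of cylinders of depth $n$, so by \eqref{scale}
\[
\int\cH^t_\delta(\Eb(x))\,dx\leq\sum_{w\in\{0,1\}^n}\int\cH^t_\infty(\Eb(x)\cap[w])\,dx=c.
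\]
Letting $\delta\to0$, monotone convergence gives $\int g\,dx\leq\int G\,dx<\infty$. Since $G\leq g$, the two functions agree almost everywhere.
\end{proof}

\begin{lemma}\label{CoareaLem}
For every Borel set $A\subset\Sigma$,
\begin{equation}\label{coarea}
\int\cH^t(\Eb(x)\cap A)\,dx=c\,m(A).
\end{equation}
In particular $g\,dx=c\,d\nu_\beta$.
\end{lemma}
\begin{proof}
Both sides are finite measures in $A$, and they agree on cylinders by \eqref{scale} and Lemma \ref{ContentLem}. For the last statement, take $A=\pi_\beta^{-1}(B)$ with $B\subset\R$ Borel.
\end{proof}

\begin{lemma}\label{LowerLem}
If $\nu_\beta$ has a density $h_\beta\leq M$, then $h_\beta\leq MG$ almost everywhere, and so $c\geq1/M$.
\end{lemma}
\begin{proof}
A non-empty open subset of $\Sigma$ lies in a cylinder of the same diameter, so $G(x)$ can be computed from covers by cylinders. Let $\Eb(x)$ be covered by cylinders $[w^j]$ of depths $n_j$. By \eqref{tube} they also cover $\pi_\beta^{-1}(J)$ for all short intervals $J$ centred at $x$. Using \eqref{shift} we obtain
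\[
\nu_\beta(J)\leq\sum_jm\big([w^j]\cap\pi_\beta^{-1}(J)\big)=\sum_j2^{-n_j}\nu_\beta(T_{w^j}J)\leq M\lambda(J)\sum_j\Big(\frac\beta2\Big)^{n_j}.
\]
The last sum is $\sum_j|[w^j]|^t$. By Lebesgue's differentiation theorem, for almost every $x$ we have $\nu_\beta(J)/\lambda(J)\to h_\beta(x)$ as $J$ shrinks. For such $x$, taking the infimum over covers gives $h_\beta(x)\leq MG(x)$. Integrating gives $1\leq Mc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BetaThm}]
If $c>0$, then by Lemmas \ref{ContentLem} and \ref{CoareaLem} the measure $\nu_\beta$ has density $g/c\leq1/c$. So if $\nu_\beta$ has no bounded density, then $c=0$ and $g=0$ almost everywhere.

Suppose that $\nu_\beta$ has a bounded density $h_\beta$. Lemma \ref{LowerLem} gives $c\geq1/\|h_\beta\|_\infty>0$, and then $h_\beta=g/c\leq1/c$ gives the reverse inequality. Hence $g=h_\beta/\|h_\beta\|_\infty$ almost everywhere. The set $P=\{g>0\}$ has positive measure, and $T_i^{-1}(P)\subset P$ because $g(x)\geq\frac\beta2g(T_ix)$. By Lemma \ref{ZeroOne}, $g>0$ almost everywhere on $I_\beta$. Finally, since $d\nu_\beta=(g/c)\,dx$, equation \eqref{coarea} reads
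\[
m(A)=\int\frac{\cH^t(\Eb(x)\cap A)}{\cH^t(\Eb(x))}\,d\nu_\beta(x),
\]
which is the defining property of the measures $m_x$.
\end{proof}

\section{Slicing Self Similar Sets}
Let $E\subset\R^d$ be the non-empty compact set with $E=\bigcup_{i=1}^lS_i(E)$, where $S_i(z)=r_iz+b_i$ with $0<r_i<1$ and $b_i\in\R^d$. We assume the open set condition: some non-empty open set $V$ contains the sets $S_i(V)$, and these are pairwise disjoint. Define $s$ by $\sum_ir_i^s=1$. By Hutchinson's theorem \cite{Hutchinson}, $0<\cH^s(E)<\infty$, and $\mu:=\cH^s|_E/\cH^s(E)$ is the unique Borel probability measure on $E$ with
\begin{equation}\label{hutch}
\mu=\sum_{i=1}^lr_i^s\,\mu\circ S_i^{-1}.
\end{equation}
We suppose that $s\geq1$, so that $\cH^{s-1}$ is defined.

Fix a unit vector $\theta$ and put $\pi_\theta(z)=\langle z,\theta\rangle$. We write $E_\theta=\pi_\theta(E)$, $E_{\theta,x}=E\cap\pi_\theta^{-1}(x)$ and $\nu_\theta=\mu\circ\pi_\theta^{-1}$. For $w\in\{1,\dots,l\}^n$ let $S_w=S_{w_1}\circ\cdots\circ S_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$. In this section $T_w$ denotes the affine map of $\R$, of slope $1/r_w$, for which $T_w\circ\pi_\theta\circ S_w=\pi_\theta$. Thus for $A\subset E$ we have
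\begin{equation}\label{fshift}
E_{\theta,x}\cap S_w(A)=S_w(E_{\theta,T_wx}\cap A).
\end{equation}

An open set need no longer lie in a single piece $S_w(E)$ of comparable size. The following classical lemma, see \cite{Hutchinson}, is an adequate substitute.

\begin{lemma}\label{CoverLem}
There is a constant $N$ such that, for every non-empty bounded open set $U\subset\R^d$, the set $E\cap U$ is covered by at most $N$ sets $S_w(E)$ with $r_w\leq|U|$.
\end{lemma}
\begin{proof}
If $|U|\geq1$, use the empty word. Otherwise, consider the words $w$ with $r_w\leq|U|$ which have no proper prefix with this property. The corresponding sets $S_w(E)$ cover $E$, and $r_w>|U|\min_ir_i$. Fix a ball $B\subset V$. None of our words is a prefix of another, so the balls $S_w(B)$ are disjoint. They have radius at least a fixed multiple of $|U|$. Those for which $S_w(E)$ meets $U$ lie within distance $(1+|B\cup E|)|U|$ of any given point of $U$. Comparing volumes bounds their number.
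\end{proof}

\begin{theorem}\label{FractalThm}
If $\nu_\theta$ is absolutely continuous with bounded density $h_\theta$, then there is a constant $c\in(0,\infty)$ such that
\[
\cH^{s-1}(E_{\theta,x})=c\,h_\theta(x)>0
\]
for almost every $x\in E_\theta$, and the normalised restrictions of $\cH^{s-1}$ to the slices $E_{\theta,x}$ disintegrate $\mu$. In all other cases $\cH^{s-1}(E_{\theta,x})=0$ for almost every $x$.
\end{theorem}
\begin{proof}
We follow the three lemmas of the previous section. Put $t=s-1$, $g(x)=\cH^t(E_{\theta,x})$, $G(x)=\cH^t_\infty(E_{\theta,x})$ and $c=\int G\,dx<\infty$.

Given $\delta>0$, choose $n$ so that $|S_w(E)|<\delta$ for all words of length $n$. Summing over these words and using \eqref{fshift},
\[
\int\cH^t_\delta(E_{\theta,x})\,dx\leq\sum_wr_w^t\int G(T_wx)\,dx=c\sum_wr_w^s=c.
\]
Letting $\delta\to0$ gives $\int g\,dx\leq\int G\,dx$, so $g=G\leq|E|^t$ almost everywhere.

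Next, $\eta(A):=\int\cH^t(E_{\theta,x}\cap A)\,dx$ is a Borel measure on $E$ of mass $c$. By \eqref{fshift} it satisfies $\eta(S_iA)=r_i^s\eta(A)$ for Borel $A\subset E$, and therefore
\[
\eta(A)\leq\sum_i\eta(A\cap S_iE)=\sum_ir_i^s\,\eta(E\cap S_i^{-1}A).
\]
The two sides are measures in $A$ with the same finite mass, so they are equal. Uniqueness in \eqref{hutch} now gives
\begin{equation}\label{fcoarea}
\int\cH^t(E_{\theta,x}\cap A)\,dx=c\,\mu(A),\qquad\text{and hence}\qquad g\,dx=c\,d\nu_\theta.
\end{equation}
If $c>0$ then $\nu_\theta$ has the bounded density $g/c$. This proves the last statement of the theorem.

Now suppose that $\nu_\theta$ has a density $h_\theta\leq M$. For any word $w$ and interval $J$, equation \eqref{fshift} and the scaling of $\cH^s$ give
\[
\mu\big(S_w(E)\cap\pi_\theta^{-1}(J)\big)=r_w^s\,\nu_\theta(T_wJ)\leq Mr_w^t\lambda(J).
\]
Let $E_{\theta,x}$ be covered by non-empty bounded open sets $U_j\subset\R^d$. By \eqref{tube} they cover $E\cap\pi_\theta^{-1}(J)$ for all short intervals $J$ centred at $x$. Applying Lemma \ref{CoverLem} to each $U_j$, we get
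\[
\nu_\theta(J)\leq NM\lambda(J)\sum_j|U_j|^t.
\]
Shrinking $J$ and taking the infimum over covers gives $h_\theta\leq NMG$ almost everywhere. Hence $c\geq1/(NM)>0$, and $g=c\,h_\theta$ almost everywhere by \eqref{fcoarea}.

Since $g(x)\geq r_i^tg(T_ix)$, Lemma \ref{ZeroOne} applies to $F=E_\theta$, $f_i=T_i^{-1}$ and $P=\{g>0\}$. So $g>0$ almost everywhere on $E_\theta$. Finally \eqref{fcoarea} reads $\mu(A)=\int g(x)^{-1}\cH^t(E_{\theta,x}\cap A)\,d\nu_\theta(x)$, which is the required disintegration.
\end{proof}

\section{Further Comments and a Question}
Theorem \ref{FractalThm} shows that $\nu_\theta$ has a bounded density if and only if $\lambda(E_\theta)>0$ and almost every slice over $E_\theta$ has positive $\cH^{s-1}$ measure. The condition $\lambda(E_\theta)>0$ excludes a vacuous case, and one cannot avoid it by speaking of $\nu_\theta$-almost every slice. Indeed, let $E$ be the product of two middle third Cantor sets and project onto an axis. Then $\nu_\theta$ is singular, although every non-empty slice has dimension $\log2/\log3>s-1$.

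Since $G$ is upper semicontinuous, our proofs also show that a bounded density $h_\beta$ or $h_\theta$ always has an upper semicontinuous version, namely $G/c$.

Solomyak \cite{Solomyak} proved that $h_\beta$ is continuous for almost every $\beta\in(1,\sqrt2)$. For such $\beta$, the proof of Lemma \ref{LowerLem} gives $\cH^t(\Eb(x))\geq h_\beta(x)/\|h_\beta\|_\infty$ at every point $x$. Our upper bound comes from integration, and so holds only almost everywhere.

\medskip
{\bf Question:} If $h_\beta$ is continuous, does the formula of Theorem \ref{BetaThm} hold for every $x\in I_\beta$?

\begin{thebibliography}{99}
\bibitem{BandtGraf} C. Bandt and S. Graf. Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 114 (1992), 995--1001.

\bibitem{Barany} B. B\'ar\'any. Hausdorff measure of dominated planar self-affine sets with large dimension. arXiv:2504.04525.

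\bibitem{BKY} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu. Finer geometry of planar self-affine sets. arXiv:2107.00983.

\bibitem{FarkasFraser} \'A. Farkas and J. M. Fraser. On the equality of Hausdorff measure and Hausdorff content. \emph{J. Fractal Geom.} 2 (2015), 403--429.

\bibitem{Hutchinson} J. E. Hutchinson. Fractals and self-similarity. \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{Counting} T. Kempton. Counting $\beta$-expansions and the absolute continuity of Bernoulli convolutions. arXiv:1203.5698.

\bibitem{Kempton} T. Kempton. Sets of $\beta$-expansions and the Hausdorff measure of slices through fractals. \emph{J. Eur. Math. Soc.} 18 (2016), 327--351. Theorem numbers refer to arXiv:1307.2091.

\bibitem{MauldinSimon} R. D. Mauldin and K. Simon. The equivalence of some Bernoulli convolutions to Lebesgue measure. \emph{Proc. Amer. Math. Soc.} 126 (1998), 2733--2736.

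\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak. Sixty years of Bernoulli convolutions. In \emph{Fractal Geometry and Stochastics II}, Birkh\"auser, 2000, 39--65.

\bibitem{Rapaport} A. Rapaport. On the Hausdorff and packing measures of slices of dynamically defined sets. \emph{J. Fractal Geom.} 3 (2016), 33--74.

\bibitem{Solomyak} B. Solomyak. On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem). \emph{Ann. of Math.} 142 (1995), 611--625.
\end{thebibliography}

\end{document}
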